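\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\f}{\mathbb F}

\begin{document}

\title{A short proof of the conjecture on monomial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd prime power and let $f,g\in\f_q[X,Y]$. The bipartite graph $G_q(f,g)$ has two copies of $\f_q^3$ as its parts, and $(p_1,p_2,p_3)$ is joined to $[l_1,l_2,l_3]$ when $p_2+l_2=f(p_1,l_1)$ and $p_3+l_3=g(p_1,l_1)$. Dmytrenko, Lazebnik and Williford conjectured that, for monomials $f$ and $g$, every such graph of girth at least eight is isomorphic to $G_q(XY,XY^2)$. Hou, Lappano and Lazebnik proved this by studying the power sums of two families of permutation polynomials.

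We give a short, self-contained proof that uses no power sums and no binomial coefficients. The absence of $6$-cycles produces two plane curves with no three collinear points. Segre's classical argument shows that both are parabolas, and their equations give the isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and the {\it girth} of a graph is the least length of a cycle in it. Throughout, $q=p^e$ is a power of an odd prime $p$, and $\f_q$ is the field with $q$ elements.

Given functions $f,g:\f_q^2\to\f_q$, let $G_q(f,g)$ be the bipartite graph whose parts $P$ and $L$ are copies of $\f_q^3$, with $(p_1,p_2,p_3)\in P$ joined to $[l_1,l_2,l_3]\in L$ exactly when
\[
p_2+l_2=f(p_1,l_1)\qquad\text{and}\qquad p_3+l_3=g(p_1,l_1).
\]
It is a {\it monomial graph} if each of $f$ and $g$ has the form $\lambda X^aY^b$ with $\lambda\in\f_q^*$ and $a,b\ge 0$. As usual, $0^0=1$.

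The interest in these graphs comes from generalized quadrangles \cite{PT}. The graph $\Gamma_3(q)=G_q(XY,XY^2)$ has girth eight and is an induced subgraph of the incidence graph of a classical generalized quadrangle of order $q$. Another graph $G_q(f,g)$ of girth eight might extend to a new quadrangle, and in characteristic two some monomial graphs do give nonclassical ones; see the introduction of \cite{HLL}. Dmytrenko, Lazebnik and Williford \cite{DLW} predicted that monomials give nothing new in odd characteristic.

\begin{conj}\label{C1.1}
If $q$ is an odd prime power and $G$ is a monomial graph over $\f_q$ of girth at least eight, then $G\cong\Gamma_3(q)$.
\end{conj}

This is now a theorem of Hou, Lappano and Lazebnik \cite{HLL}. Our purpose is to give a simpler proof of it.

Section~2 describes the earlier proofs and the sources of the ideas used here. In Section~3 we express the girth condition in terms of collinear points and normalize the exponents. Section~4 contains Segre's theorem with a full proof, and Section~5 contains the proof of Conjecture~\ref{C1.1}.

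We take for granted two elementary facts about $\f_q$. First, the product of all elements of $\f_q^*$ is $-1$ (Wilson's theorem). Second, for $n>0$ the equation $x^n=1$ has $\gcd(n,q-1)$ solutions in $\f_q$. We call an integer $n\ge0$ {\it invertible} if $x\mapsto x^n$ permutes $\f_q$, that is, if $n>0$ and $\gcd(n,q-1)=1$. In that case $n$ is odd, and the inverse permutation is again a power map.

\section{The Conjecture: Earlier Proofs and the Present One}

\subsection{Prior Status of Conjecture~\ref{C1.1}}\

It was shown in \cite{DLW} that a monomial graph of girth at least eight is isomorphic to some $G_q(XY,X^kY^{2k})$, $1\le k\le q-1$, for which both
\[
A_k=X^k\bigl[(X+1)^k-X^k\bigr]\quad\text{and}\quad
B_k=\bigl[(X+1)^{2k}-1\bigr]X^{q-1-k}-2X^{q-1}
\]
permute $\f_q$. This led to proofs for special values of $q$ in \cite{DLW} and in Kronenthal \cite{K}. The general case was settled in \cite{HLL} by showing that the two permutation conditions together force $k$ to be a power of $p$. That proof turns Hermite's criterion into congruences for sums of products of binomial coefficients, and then analyzes the base $p$ digits of the inverse of $k$ modulo $q-1$.

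Starting from results of \cite{HLL}, Hou \cite{H} showed by a further binomial computation that the condition on $A_k$ alone suffices. The survey \cite[Section~4.9]{LW} reports that Bartoli and Bonini obtained the corresponding result for $B_k$.

\subsection{Contributions of the Present Paper}\

We work with the girth condition itself, which contains more information than the two permutation conditions (see Remark~\ref{R5.2}). The proof has three steps.
\begin{itemize}
\item We may assume that the graph is $G_q(XY,X^kY^m)$ with $k$ invertible (Lemma~\ref{L3.3}).
\item The map $(x,y)\mapsto(x^k,y^m)$ then sends the lines $y=x$ and $y=x+1$ to sets with no three collinear points. Such sets are parabolas (Theorem~\ref{T4.1}).
\item The equations of the two parabolas show that $x^m=x^{2k}$ on $\f_q$ and that $x\mapsto x^k$ is additive (Theorem~\ref{T5.1}).
\end{itemize}
No result of the papers cited above is assumed, not even the reduction in \cite{DLW}. We do not reprove their statements about $A_k$ and $B_k$, which the argument avoids.

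The tools are known. The isomorphisms and the cycle criterion in Section~3 are standard; see \cite{DLW} and \cite[Section~2]{XCT}. Lemma~\ref{L3.3} is a weak form of the reduction in \cite{DLW}, and similar injectivity arguments appear in \cite[Section~3]{XCT}. Theorem~\ref{T4.1} is due to Segre \cite{S}. We state it for functions, as M\"uller \cite{M} does, and our proof is Segre's lemma of tangents in affine coordinates. The link between ovals and generalized quadrangles is also classical \cite{PT}. What appears to be new is the deduction of Conjecture~\ref{C1.1} from Segre's theorem in Section~5.

\section{Facts about Monomial Graphs}

\begin{fac}\label{F3.1}
The isomorphism type of $G_q(f,g)$ is unchanged if we
\begin{itemize}
\item[(i)] interchange $f$ and $g$;
\item[(ii)] interchange $X$ and $Y$ in both $f$ and $g$;
\item[(iii)] substitute $\sigma(X)$ for $X$ and $\tau(Y)$ for $Y$ in both $f$ and $g$, where $\sigma$ and $\tau$ are permutations of $\f_q$;
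\item[(iv)] replace $g$ by $\theta\circ g$, where $\theta$ is an additive permutation of $\f_q$.
\end{itemize}
\end{fac}

\begin{proof}
For (i), swap the last two coordinates of every vertex. For (ii), swap $P$ and $L$. For (iii), apply $\sigma^{-1}$ to $p_1$ and $\tau^{-1}$ to $l_1$. For (iv), apply $\theta$ to $p_3$ and $l_3$.
\end{proof}

By (i) and (iv), we may take both monomials to have coefficient $1$. Below, three points of $\f_q^2$, not necessarily distinct, are called {\it collinear} if some line contains them.

\begin{lem}\label{L3.2}
Assume that $G_q(X^aY^b,X^cY^d)$ has girth at least eight.
\begin{itemize}
\item[(i)] If $x_1\ne x_2$ and $y_1\ne y_2$, then
\[
(x_1^a-x_2^a)(y_1^b-y_2^b)\ne0\quad\text{or}\quad(x_1^c-x_2^c)(y_1^d-y_2^d)\ne0.
\]
\item[(ii)] If $x_1,x_2,x_3$ are distinct and $y_1,y_2,y_3$ are distinct, then the triples $(x_i^a,y_i^b)_{i=1,2,3}$ and $(x_i^c,y_i^d)_{i=1,2,3}$ are not both collinear.
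\end{itemize}
\end{lem}

\begin{proof}
Each vertex has exactly one neighbor with any prescribed first coordinate. A step from $P$ to $L$ and back, through vertices with first coordinates $x,y,x'$, adds $(x'^a-x^a)y^b$ to the second coordinate and $(x'^c-x^c)y^d$ to the third.

Start at $(x_1,0,0)\in P$, and follow the first coordinates $x_1,y_1,x_2,y_2,x_1$ in case (i), or $x_1,y_3,x_2,y_1,x_3,y_2,x_1$ in case (ii). The second coordinate of the last vertex is, respectively,
\[
-(x_1^a-x_2^a)(y_1^b-y_2^b)\qquad\text{or}\qquad
\det\begin{pmatrix}1&x_1^a&y_1^b\\ 1&x_2^a&y_2^b\\ 1&x_3^a&y_3^b\end{pmatrix}.
\]
The third coordinate is the same expression with $c,d$ in place of $a,b$. If the conclusion fails, both vanish and the walk is closed. As the $x_i$ are distinct and the $y_i$ are distinct, the walk is then a cycle of length four or six, a contradiction.
\end{proof}

\begin{lem}\label{L3.3}
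A monomial graph of girth at least eight is isomorphic to $G_q(XY,X^kY^m)$ for some invertible $k$ and some $m\ge0$.
\end{lem}

\begin{proof}
Let the graph be $G_q(X^aY^b,X^cY^d)$.

\medskip
$1^\circ$ {\it If $a$ is not invertible, then $d$ is invertible and $a$ is even.} Choose $x_1\ne x_2$ with $x_1^a=x_2^a$. Lemma~\ref{L3.2}~(i) shows that $y\mapsto y^d$ is injective, so $d$ is invertible.

Suppose that $a$ is odd. Then $\gcd(a,q-1)\ge3$, so there are distinct $x_1,x_2,x_3$ with $x_i^a=1$. The $x_i^c$ are distinct by Lemma~\ref{L3.2}~(i), and hence so are the elements $y_i$ defined by $y_i^d=x_i^c$. The points $(x_i^a,y_i^b)$ lie on the line $x=1$, and the points $(x_i^c,y_i^d)$ lie on the line $y=x$. This contradicts Lemma~\ref{L3.2}~(ii).

\medskip
$2^\circ$ {\it One of the pairs $(a,b)$, $(c,d)$ consists of invertible integers.} Suppose not. By Fact~\ref{F3.1}~(ii), we may assume that $a$ is not invertible. By $1^\circ$, $a$ is even and $d$ is invertible, so $c$ is not invertible. By $1^\circ$ with the two monomials interchanged, $c$ is also even. Then $x_1=1$, $x_2=-1$ violates Lemma~\ref{L3.2}~(i).

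By Fact~\ref{F3.1}~(i) and (iii), we may now assume that the graph is $G_q(XY,X^kY^m)$ with $k,m\ge0$.

\medskip
$3^\circ$ {\it One of $k$, $m$ is invertible.} Otherwise, choose $x_1\ne x_2$ and $y_1\ne y_2$ with $(x_1^k,y_1^m)=(x_2^k,y_2^m)$. Let $(x_3,y_3)$ be a third point on the line through $(x_1,y_1)$ and $(x_2,y_2)$. This line is neither horizontal nor vertical, so the $x_i$ are distinct and the $y_i$ are distinct. The points $(x_i^k,y_i^m)$ are collinear because two of them coincide, contrary to Lemma~\ref{L3.2}~(ii).

By Fact~\ref{F3.1}~(ii), we may assume that $k$ is invertible.
\end{proof}

\section{A Theorem of Segre}

\begin{thm}[Segre]\label{T4.1}
Let $q$ be odd, and let $h:\f_q\to\f_q$ be a function such that no three of the $q$ points $(x,h(x))$ are collinear. Then $h$ is given by a polynomial of degree two.
\end{thm}

\begin{proof}
For fixed $u\in\f_q$, the $q-1$ slopes
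\[
s(u,x)=\frac{h(x)-h(u)}{x-u},\qquad x\ne u,
\]
are distinct, so they miss exactly one element $t(u)$ of $\f_q$. Subtracting a function $\lambda x+\mu$ from $h$ affects neither the hypothesis nor the conclusion, and it subtracts $\lambda$ from all values of $s$ and $t$.

\medskip
$1^\circ$ We claim that
\begin{equation}\label{4.1}
t(u)+t(v)=2s(u,v)\qquad\text{for all } u\ne v.
\end{equation}
We may assume that $h(u)=h(v)=0$. Then $s(u,v)=0$, so $t(u)\ne0$. As $x$ runs through $\f_q\setminus\{u,v\}$, the slope $s(u,x)$ runs through $\f_q^*\setminus\{t(u)\}$, and $x-u$ runs through $\f_q^*\setminus\{v-u\}$. Since $h(x)=s(u,x)(x-u)$, Wilson's theorem gives
\[
\prod_{x\ne u,v}h(x)=\frac{-1}{t(u)}\cdot\frac{-1}{v-u}.
\]
The left side is symmetric in $u$ and $v$. Hence $t(u)(v-u)=t(v)(u-v)$, so $t(u)+t(v)=0$. This proves \eqref{4.1}.

\medskip
$2^\circ$ Now normalize $h$ so that $h(0)=t(0)=0$. Taking $u=0$ in \eqref{4.1} gives $2h(x)=x\,t(x)$ for all $x$. Taking $u=1$ then gives
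\[
(x-1)\bigl(t(x)+t(1)\bigr)=2h(x)-2h(1)=x\,t(x)-t(1),
\]
that is, $t(x)=t(1)x$ for all $x$. Thus $h(x)=\frac12t(1)x^2$. Finally, $t(1)\ne0$ because the points $(x,h(x))$ do not all lie on one line.
\end{proof}

\section{Proof of Conjecture~\ref{C1.1}}

\begin{thm}\label{T5.1}
Let $q$ be an odd prime power. Every monomial graph over $\f_q$ with no cycle of length less than eight is isomorphic to $\Gamma_3(q)$.
\end{thm}

\begin{proof}
By Lemma~\ref{L3.3}, we may assume that the graph is $G_q(XY,X^kY^m)$, where $k$ is invertible and hence odd. For $v\in\{0,1\}$, define $h_v:\f_q\to\f_q$ by
\[
h_v(x^k)=(x+v)^m,\qquad x\in\f_q.
\]
If $x_1,x_2,x_3$ are distinct, then so are the elements $y_i=x_i+v$, and the points $(x_i,y_i)$ are collinear. By Lemma~\ref{L3.2}~(ii), the points $(x_i^k,h_v(x_i^k))$ are not collinear. Theorem~\ref{T4.1} therefore shows that $h_v$ is given by a polynomial of degree two.

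In particular $h_v$ is not constant, so $m>0$. Hence the only zero of $h_v$ in $\f_q$ is $(-v)^k=-v$, and this must be a double root of the quadratic. Since $h_0(1)=1$ and $h_1(0)=1$, we get $h_0(z)=z^2$ and $h_1(z)=(z+1)^2$. In other words, for all $x\in\f_q$,
\[
x^m=x^{2k}\qquad\text{and}\qquad(x+1)^m=(x^k+1)^2.
\]
Together these give
\begin{equation}\label{5.1}
(x+1)^{2k}=(x^k+1)^2.
\end{equation}
Replacing $x$ by $-x-1$ in \eqref{5.1}, and using that $k$ is odd, we obtain
\begin{equation}\label{5.2}
x^{2k}=\bigl(1-(x+1)^k\bigr)^2.
\end{equation}
When \eqref{5.1} and \eqref{5.2} are added, the $2k$th powers cancel, leaving $0=2x^k+2-2(x+1)^k$. Thus
\[
(x+1)^k=x^k+1\qquad\text{for all }x\in\f_q.
\]
For $y\ne0$, replacing $x$ by $x/y$ and multiplying by $y^k$ gives $(x+y)^k=x^k+y^k$, and this also holds for $y=0$. So $\theta(x)=x^k$ is an additive permutation of $\f_q$, and
\[
x^ky^m=x^ky^{2k}=\theta(xy^2)\qquad\text{for all }x,y\in\f_q.
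\]
By Fact~\ref{F3.1}~(iv), $G_q(XY,X^kY^m)\cong G_q(XY,XY^2)=\Gamma_3(q)$.
\end{proof}

\begin{rmk}\label{R5.2}
The polynomials of Section~2 appear here as slopes. Let $1\le k\le q-1$ be invertible, let $m=2k$, and let $s$ be the slope function of $h_1$. For $x\in\f_q^*$,
\[
s(0,x^k)=B_k(x)+2\qquad\text{and}\qquad s\bigl(-1,(-1-x^{-1})^k\bigr)=-\frac1{A_k(x)}.
\]
So the permutation conditions on $A_k$ and $B_k$ concern the secants through just two points of the curve $y=h_1(x)$. Indeed, the product over the values of $B_k$ in \cite[Lemma~4.6]{HLL} is a computation of the same kind as the one behind \eqref{4.1}. The girth condition controls the secants through all $q$ points, and this is what makes Segre's argument available.
\end{rmk}

\end{document}
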